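# Fully dynamic $k$-center on graphs at the cost of single-source distances

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $k$-center on graphs undergoing edge insertions and deletions. Cruciani, Forster, Goranci, Nazari and Skarlatos (SODA 2024) maintain a $(2+\epsilon)$-approximation with $\Theta(k)$ updates to a single-source distance structure per edge update. They propose the cost of one such update as the target.

We reach this target up to polylogarithmic factors, in the worst case and for all $k$ simultaneously. The resulting update time is $\tilde O(n^{1.529})$ for unweighted graphs (deterministic) and $\tilde O(n^{1.823})$ for weighted graphs (against an adaptive adversary).

We also give evidence that the target is the right one. Maintaining the distances to the centers is as hard as single-source distances. Approximating just the optimal radius within a factor below $9/4$, in truly subquadratic update time, requires fast matrix multiplication under the combinatorial clique hypothesis. Finally, our method turns a dynamic distance oracle into a deterministic constant-factor approximation with $O(n^\delta)$ worst-case update time, for any constant $\delta>0$.

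## 1 Introduction

The $k$-center problem asks for $k$ centers that minimize the largest distance from a point to its nearest center. Greedy algorithms achieve ratio $2$ [Gon85, HS86], and any better ratio is NP-hard [HN79]. For the metric of a graph with $n$ vertices and $m$ edges, ratio $2+\epsilon$ is achievable in $\tilde O(m)$ time [Tho04, ACLM23, FNRS26].

Dynamic $k$-center was first studied for points entering and leaving a fixed metric space [CGS18, BEF+23]. Cruciani, Forster, Goranci, Nazari and Skarlatos [CFG+24] introduced the version in which edge updates change the metric itself. Besides partially dynamic algorithms, they gave a fully dynamic $(2+\epsilon)$-approximation. It reruns Gonzalez's algorithm after every update, using $2k+1$ operations on a single-source shortest paths (SSSP) structure. This takes about $kn^{1.529}$ time in unweighted graphs and $kn^{1.823}$ time in weighted graphs. The same reduction, with the factor $k$, is used for node updates in [ABM25].

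The factor $k$ is costly. Recomputing from scratch takes $\tilde O(n^2)$ time, so these bounds give no gain once $k\ge n^{0.471}$, or once $k\ge n^{0.177}$ in weighted graphs. The authors of [CFG+24] name the SSSP update time as the natural goal. This raises the following question:

> *Is $k$-center on a fully dynamic graph any harder than single-source distances?*

### 1.1 Our Contribution

Our main result is that it is not.

**Theorem 1.1.** *Suppose that $(1+\epsilon')$-approximate distances from one source can be maintained in a fully dynamic graph on $n+1$ vertices with worst-case update time $T(\epsilon')\ge n$, deterministically or w.h.p. against an adaptive adversary. Then for every $\epsilon\in(0,1]$ there is a fully dynamic algorithm of the same kind with worst-case update time*
$$O\big(\epsilon^{-1}\log^2 n\cdot T(\epsilon')\big),\qquad \epsilon'=\Theta(\epsilon/\log n).$$
*It maintains the following for all $k$ simultaneously:*

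- *a $(2+\epsilon)$-approximate $k$-center solution,*
- *a $(2+\epsilon)$-approximation of the optimal radius,*
- *the $(1+\epsilon)$-approximate distance from every vertex to the solution.*

*If the input is unweighted, the SSSP structure is used only on unweighted graphs.*

**Corollary 1.2.** *For constant $\epsilon$, the guarantees of Theorem 1.1 are achieved*

1. *deterministically in unweighted graphs, with $\tilde O(n^{1.529})$ worst-case update time;*
2. *w.h.p. against an adaptive adversary in weighted graphs, with $\tilde O(n^{1.823})$ worst-case update time.*

To our knowledge, no earlier reduction avoids the dependence on $k$. A very recent preprint [MM26] gives new single-source bounds for unweighted graphs and lists $k$-center among its applications. Theorem 1.1 treats SSSP as a black box, so progress of this kind carries over to every $k$.

The case for the SSSP target in [CFG+24] was that no faster approach is known. We replace this by two reductions. First, in weighted graphs, any algorithm that maintains approximate distances to its centers solves SSSP (Proposition 8.1). For such algorithms, Theorem 1.1 is optimal up to logarithmic factors in time and accuracy. Second, even the optimal radius alone is hard, at ratios above $2$.

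**Theorem 1.3.** *Let $\sigma<9/4$ and $\gamma\ge1$. Suppose a fully dynamic algorithm maintains a $\sigma$-approximation of the optimal $k$-center radius in unweighted graphs, with $O(n^{1+\gamma})$ preprocessing time and $O(n^\gamma)$ amortized update time. Then for every constant $\tau$, a combinatorial reduction detects a $3\tau$-clique in an $N$-vertex graph in $O(N^{(1+\gamma)(\tau+2)})$ time.*

For $\gamma<2$ and large $\tau$, this is polynomially faster than $N^{3\tau}$. So, under the combinatorial clique hypothesis [ABV15], the fast matrix multiplication behind Corollary 1.2 cannot be avoided. For $\gamma<\omega-1$, it would also beat the $O(N^{\omega\tau})$ clique algorithm of [NP85].

Our key lemma also works when only pairwise distance queries are available. With the oracle of [HLS24] it gives a further result.

**Theorem 1.4.** *For every constant $\delta>0$, a deterministic fully dynamic algorithm maintains $2^{\mathrm{poly}(1/\delta)}$-approximate $k$-center solutions in weighted graphs, for all $k$ simultaneously, with $O(n^\delta)$ worst-case update time.*

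We do not improve the partially dynamic results of [CFG+24]. In particular, we do not settle whether ratio $2+\epsilon$ is possible with $n^{o(1)}$ amortized time under edge insertions.

**Outline.** Section 2 gives an overview and Section 3 fixes notation. Section 4 reduces $k$-center to a problem at a single distance scale, and Section 5 proves the key lemma. Sections 6 and 7 prove Theorems 1.1 and 1.4. Section 8 contains the lower bounds. Appendix A treats distance and cluster queries.

## 2 Technical Overview

**An edge has few conflicts.** Following [HS86], at each scale $r$ we keep a set $I$ of centers with pairwise distances above $2r$. Inserting an edge $\{a,b\}$ may bring many pairs of centers within distance $2r$. However, each such pair has a member within distance $r$ of $a$ or $b$, and each endpoint has at most one center that close. With exact distances, two evictions would restore the separation. The folklore dynamic maximal independent set algorithm (see [AOSS18]) then has constant amortized recourse, although a single edge changes the threshold graph in many places.

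**Eviction with approximate distances.** Estimates cannot tell the one center within distance $r$ from many centers slightly farther away, and evicting all of them is too slow in the worst case. We evict only the three centers that appear nearest to each endpoint. If a close center survives, then at least two evicted centers were already in conflict at a slightly larger scale. The number of failures therefore halves from each scale to the next smaller one. After $O(\log n)$ scales there are none.

**Covering without maximality.** One update may uncover a region that needs many new centers, and we can add only a constant number. While $I$ is catching up, we output a different set $D$: the last complete version of $I$, together with the endpoints of the edges deleted since then. This set still covers the graph. It grows more slowly than $I$, so $I$ still certifies its size. Promoting endpoints of updated edges to terminals is a standard device in dynamic distance oracles (e.g., [FGNS23]).

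**Multiplying two gaps.** Static hardness stops at ratio $2$, and the standard dynamic distance gadget has a gap below $2$. We encode the same clique instance in both a static covering gadget and a dynamic distance gadget, and substitute the second into the first. The two gaps then multiply.

## 3 Preliminaries

**Graphs.** The graph $G=(V,E,w)$ is undirected, with weights in $[1,W]$ and $W=\mathrm{poly}(n)$. We write $d$ for the current distance and $d(v,S)=\min_{s\in S}d(v,s)$, with $d(v,\emptyset)=\infty$. A set is *$r$-separated* if its pairwise distances exceed $r$. A set $S$ is *$\rho$-covering* if $d(v,S)\le\rho$ for all $v$. The optimal radius $R_k^*$ is the least $\rho$ admitting a $\rho$-covering set of size at most $k$. An $\alpha$-approximation of a quantity $x$ lies in $[x,\alpha x]$. We assume $k<n$, so $R^*_k\ge1$.

**Dynamic Setting.** Updates are numbered $1,2,\dots$, and each inserts or deletes one edge. Randomized guarantees hold over polynomially many updates.

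**Observation 3.1.** *Let $G'$ be a later version of $G$, and let $X$ contain the endpoints of all edges deleted in between. Then $d_{G'}(v,S\cup X)\le d_G(v,S)$ for all $v$ and $S$.*

*Proof.* Follow a shortest path in $G$ from $v$ to $S$, and stop before the first edge that was deleted. ∎

### 3.1 Fully Dynamic Distance Algorithms

We use three published results.

**Theorem 3.2** ([BFN22]). *In unweighted graphs, $(1+\epsilon)$-approximate single-source distances can be maintained deterministically with $\tilde O(n^{1.529}\epsilon^{-2})$ worst-case update time and $\tilde O(n^\omega\epsilon^{-2})$ preprocessing time.*

**Theorem 3.3** ([BN19]). *In weighted graphs, they can be maintained w.h.p. against an adaptive adversary with $\tilde O(n^{1.823}\epsilon^{-2})$ worst-case update time. The preprocessing time is $\tilde O(n^{2.621})\cdot\mathrm{poly}(1/\epsilon)$.*

**Theorem 3.4** ([HLS24]). *For constant $\delta>0$ and polynomially bounded positive integer weights, there is a deterministic fully dynamic $2^{\mathrm{poly}(1/\delta)}$-approximate distance oracle with $O(n^\delta)$ worst-case update and query time. It is initialized in $O((m+n)^{1+\delta})$ time.*

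An *$\alpha$-source structure* maintains $G$ and a set $S\subseteq V$ under edge updates and under single insertions into or deletions from $S$. It provides an $\alpha$-approximation of $d(v,S)$ for every $v$.

A $(1+\epsilon')$-SSSP structure gives a $(1+2\epsilon')$-source structure as follows. Join a new source to the vertices of $S$ by unit edges. Report $0$ for $v\in S$, and otherwise subtract $1$ from the estimate. The error is at most $\epsilon'(1+d(v,S))\le2\epsilon' d(v,S)$.

## 4 Reduction from $k$-Center to Certified Covers

**Definition 4.1.** A *$\lambda$-certified cover at scale $r$* is a pair $(I,D)$ such that $I$ is $2r$-separated, $D$ is $\lambda r$-covering, and $|D|\le|I|$.

The next lemma is the argument of [HS86], except that the cover and its certificate may be different sets.

**Lemma 4.2.** *Suppose we have a $\lambda$-certified cover $(I_r,D_r)$ at every scale $r=(1+\eta)^i$, for $0\le i\le\lceil\log_{1+\eta}(nW)\rceil$. Given $k$, let $r$ be the smallest scale with $|D_r|\le k$. Then*
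$$R_k^*\le\max_v d(v,D_r)\le\lambda r\le\lambda(1+\eta)R_k^*.$$
*If there is no such scale, then $R^*_k=\infty$.*

*Proof.* If $|D_{r'}|>k$, then $I_{r'}$ has $k+1$ vertices at pairwise distance above $2r'$. No center is within distance $r'$ of two of them, so $R^*_k>r'$. If $r>1$, apply this to $r'=r/(1+\eta)$. If $r=1$, use $R^*_k\ge1$. If no scale qualifies, then $R_k^*>nW$, which forces $R^*_k=\infty$. ∎

## 5 Separated Sets under Edge Updates

This section shows that a bounded number of approximate evictions per update keeps a set $I$ separated. We call the members of $I$ *centers*.

**Definition 5.1.** Let $x$ be a vertex with $d(x,I)<\infty$. A center $c$ is a *$\beta$-suspect* for $x$ if
$$\min\{d(c,x),\ d(c,I\setminus\{c\})\}\le\beta\cdot d(x,I).$$

A $\beta$-approximate nearest center of $x$ is a $\beta$-suspect. The second term in the minimum is needed only in Section 7.

### 5.1 Overview of the Algorithm

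Fix $r>0$, $\beta\ge1$, and integers $q,L$ with
$$(q-1)^L>2(Ln+1).\tag{1}$$
Let $r_j=\beta^jr$, and write $V=\{v_0,\dots,v_{n-1}\}$. Initially $I$ is any $2r_L$-separated set. Update $t$ is processed in four steps.

1. **Expire.** Remove $v_{t\bmod n}$ from $I$ if it is present.
2. **Evict.** If the update inserts an edge $\{a,b\}$, do the following for $x=a$ and then for $x=b$, in the graph *before* the insertion. Repeat $q$ times: if $d(x,I)<\infty$, remove a $\beta$-suspect for $x$ from $I$.
3. **Apply** the update to $G$.
4. **Add** any number of vertices to $I$, one at a time, each at distance more than $2r_L$ from the current $I$.

### 5.2 Analysis of the Algorithm

**Lemma 5.2.** *After every update, $I$ is $2r$-separated.*

*Proof.* Call the processing of one endpoint $x$ in Step 2 an *event*. The analysis uses marks, which the algorithm never computes. At the end of an event, for each $j\in\{0,\dots,L\}$, every remaining center within distance $r_j$ of $x$ receives a *$j$-mark* unless it already has one. A center loses its marks when it leaves $I$.

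*Invariant.* For every $j$ and any two distinct centers $c,c'$:

- (a) if $d(c,c')\le2r_j$, then at least one of them has a $j$-mark;
- (b) if $d(c,c')\le r_j$, then both have a $j$-mark.

The invariant holds initially. It is preserved by removing centers, by marking, and by deleting edges. It is preserved by Step 4, since a new center is farther than $2r_L\ge2r_j$ from all others.

Suppose an insertion decreases $d(c,c')$ to a value $\ell$. The new shortest path uses the new edge. Hence, before the insertion, $c$ and $c'$ were at distances $\ell_1$ and $\ell_2$ from its endpoints, with $\ell_1+\ell_2\le\ell$. Both centers survived both events. If $\ell\le2r_j$, then one of $\ell_1,\ell_2$ is at most $r_j$. If $\ell\le r_j$, then both are. So the required marks were given, and the invariant is preserved.

*Each event creates at most one $j$-mark.* Two centers within distance $r_j$ of $x$ are within distance $2r_j$ of each other. By (a), one of them already has a $j$-mark.

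*An event that creates a $j$-mark, for $j<L$, destroys at least $q-1$ marks of level $j+1$.* The newly marked center was present throughout the event, so $d(x,I)\le r_j$ held throughout. Thus $q$ suspects were removed, and each was within distance $r_{j+1}$ of $x$ or of another center. Those of the second kind had a $(j+1)$-mark by (b). Among those of the first kind, at most one lacked a $(j+1)$-mark, by (a).

*Counting.* Fix an update $t$. Let $M_j$ be the number of $j$-marks created during updates $t-jn,\dots,t$. Because of Step 1, a mark is destroyed at most $n$ updates after its creation. The $M_j$ marks come from distinct events, and the $(j+1)$-marks that these events destroy are therefore all counted in $M_{j+1}$. Hence
$$(q-1)M_j\le M_{j+1}\qquad(0\le j<L).$$
Each update has at most two events, so $M_L\le2(Ln+1)$. By (1), $M_0<1$.

Since $t$ was arbitrary, no $0$-mark is ever created. Property (a) for $j=0$ now gives the lemma. ∎

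## 6 Fully Dynamic $k$-Center via Single-Source Distances

### 6.1 Overview of the Algorithm

Set
$$q=3,\qquad L=2\lceil\log_2n\rceil+4,\qquad \alpha=\beta=1+\frac{\epsilon}{8(L+2)}.$$
Condition (1) holds, because $2^L\ge16n^2$ and $L\le2n+4$.

Fix a scale $r$ and let $\rho=2\alpha r_L=2\alpha^{L+1}r$. We keep two sets $I$ and $D$, and an $\alpha$-source structure $\mathcal A$ with source set $I$. Its estimates are denoted $\tilde d(\cdot)$. One further $\alpha$-source structure $\mathcal B$, shared by all scales, provides estimates from a single temporary source.

Initially, $I$ is $2r_L$-separated and $\rho$-covering, and $D=I$.

> **Algorithm 1: update $t$, with edge $\{a,b\}$, at scale $r$**
>
> 1. Remove $v_{t\bmod n}$ from $I$ if it is present.
> 2. If the update is an insertion, then for $x=a,b$: obtain estimates from $x$ using $\mathcal B$. Among the centers with finite estimate, remove the three with the smallest estimates (all of them if there are fewer).
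> 3. Apply the update to the graph.
> 4. Repeat eight times: if some $v$ has $\tilde d(v)>\rho$, add one such $v$ to $I$.
> 5. If now $\tilde d(v)\le\rho$ for all $v$, call the update *settled* and set $D\gets I$. Otherwise, if the update is a deletion, set $D\gets D\cup\{a,b\}$.

### 6.2 Analysis of the Algorithm

**Lemma 6.1.** *After every update, $(I,D)$ is a $2\alpha^{L+1}$-certified cover at scale $r$. Each update makes at most $15$ changes to $I$, and each unsettled update increases $|I|$.*

*Proof.* The center with the smallest estimate from $x$ is within distance $\alpha\, d(x,I)$ of $x$, so it is an $\alpha$-suspect. A vertex added in line 4 has $d(v,I)\ge\tilde d(v)/\alpha>2r_L$. Thus lines 1–4 implement the steps of Section 5.1, and $I$ is $2r$-separated by Lemma 5.2. These lines make at most $1+6+8=15$ changes to $I$.

It remains to show, by induction on $t$, that $D$ is $\rho$-covering and $|D|\le|I|$. After a settled update, both statements are immediate. In an unsettled update, line 4 adds exactly eight centers, and there are two cases.

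- *Insertion.* At most seven centers are removed, so $|I|$ increases. The set $D$ is unchanged. It remains $\rho$-covering because distances do not increase.
- *Deletion.* At most one center is removed, so $|I|$ increases by at least seven. The set $D$ gains at most two vertices. It remains $\rho$-covering by Observation 3.1. ∎

### 6.3 Putting It Together

*Proof of Theorem 1.1.* Run Algorithm 1 at every scale of Lemma 4.2, with $\eta=\epsilon/8$. There are $O(\epsilon^{-1}\log n)$ scales. By Lemmas 4.2 and 6.1, the selected set $D_r$ and the number $2\alpha^{L+1}r$ approximate $R^*_k$ within a factor of at most
$$2\alpha^{L+2}(1+\eta)\le2e^{\epsilon/4}\le2+\epsilon.$$
The spare factor $\alpha$ is used in Appendix A. The algorithm does not depend on $k$. Given $k$, the scale is found in $O(\epsilon^{-1}\log n)$ time and its centers are listed in $O(k)$ time.

At each scale, an update takes $O(1)$ operations on source structures and $O(n)$ further time. Appendix A maintains the distances to $D$ using $O(\log n)$ more structures per scale, each with $O(1)$ operations per update. Every structure has accuracy $\epsilon'=(\alpha-1)/2=\Theta(\epsilon/\log n)$. This gives the claimed worst-case bound.

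The operations sent to a structure depend on its earlier outputs. This is permitted, since the structure is deterministic or works against an adaptive adversary.

To initialize, compute $\alpha$-approximate all-pairs distances in $\tilde O(n^\omega/\epsilon)$ time [Zwi02]. At each scale, scan the vertices and add $v$ to $I$ if its estimates to all current centers exceed $\rho$. The resulting set is $2r_L$-separated and $\rho$-covering. Then build the source structures. ∎

Corollary 1.2 follows from Theorems 3.2 and 3.3. For constant $\epsilon$, the preprocessing times are $\tilde O(n^\omega)$ and $\tilde O(n^{2.621})$, respectively.

## 7 Fully Dynamic $k$-Center via Distance Oracles

We now assume only an $\alpha$-approximate fully dynamic distance oracle, for a constant integer $\alpha$. Rounding the input weights up to integers loses a factor of $2$.

At the cost of doubling $\alpha$, the oracle may be given edges of weight zero. In a graph on $n'$ vertices, multiply all weights by $\alpha n'$ and replace the zeros by ones. Divide each estimate by $\alpha n'$, and report $0$ if the result is below $1$. Infinite distances are recognized using one extra vertex joined to all others by sufficiently heavy edges.

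### 7.1 Overview of the Algorithm

Fix a constant integer $h\ge1$, assume $n>4h$, and let $B=\lceil n^{1/h}\rceil$. Set $\beta=\alpha^h$, $q=B+1$ and $L=2h$. Then (1) holds, since $B^{2h}\ge n^2$.

At scale $r$, we run the oracle on $G$ together with a rooted tree on $O(n)$ new nodes. The tree has at most $B$ children per node and one leaf $\hat v$, at depth $h$, for each $v\in V$. The *link* $\{v,\hat v\}$ is present exactly when $v\in I$. Tree edges and links have weight zero. The distance from $v$ to the root is thus $d(v,I)$.

**Finding a suspect for $x$.** For a non-root node $u$, let $\psi(u)$ be the distance from $x$ to $u$ when the edge from $u$ to its parent is removed. It can be estimated with three oracle operations. For the root, let $\psi=d(x,I)$. Starting at the root, repeatedly move to the child with the smallest estimate. On reaching a leaf $\hat c$, return $c$.

**Adding centers.** Let $\rho=2\alpha r_L$. To *check* a vertex $v$, add it to $I$ if the estimate of $d(v,I)$ exceeds $\rho$. Such an addition obeys Step 4, and after a check we have $d(v,I)\le\rho$. To initialize, start from $I=\emptyset$ and check every vertex.

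Let $X_t$ consist of $v_{t\bmod n}$, the suspects removed in update $t$, and the endpoints of the edge if update $t$ is a deletion. In Step 4 of update $t$, check every vertex of $X_{t-a}$ for all ages $a<t$ of the form $a=jB^i$, with $0\le j<B$ and $0\le i<h$.

### 7.2 Analysis of the Algorithm

**Lemma 7.1.** *If $d(x,I)<\infty$, the descent returns an $\alpha^h$-suspect for $x$.*

*Proof.* Let $u$ be an inner node with $\psi(u)<\infty$, and take a path realizing $\psi(u)$. It first enters the subtree of $u$ through a link, at a leaf below some child $u'$. The part of the path up to that leaf avoids the edge $\{u,u'\}$, and it extends to $u'$ at no cost. Hence $\psi(u')\le\psi(u)$, and the chosen child has $\psi\le\alpha\,\psi(u)$.

The final leaf therefore satisfies $\psi(\hat c)\le\alpha^hd(x,I)$. A simple path realizing $\psi(\hat c)$ ends with the link of $c$, so $c\in I$. Its last maximal segment inside $G$ ends at $c$. This segment starts either at $x$ or at a center other than $c$, as Definition 5.1 requires. ∎

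**Lemma 7.2.** *After every update, $I$ is $(h+2)\rho$-covering.*

*Proof.* Consider the end of update $t$. A center removed in update $s$ belongs to $X_s$. So Observation 3.1 gives:

$(*)$ If $d(v,I)\le\rho$ held after update $t'\le t$, then $v$ is now within distance $\rho$ of $I\cup X_{t'+1}\cup\dots\cup X_t$.

We claim that for $0\le i\le h$ and $a<B^i$, every vertex of $X_{t-a}$ is within distance $(i+1)\rho$ of $I$. For $i=0$, the vertex has just been checked. For the inductive step, let $a<B^{i+1}$ and write $a=jB^i+e$ with $e<B^i$. The vertex was checked in update $t-e$. By $(*)$, it is within distance $\rho$ of $I$ or of some $X_{t-a'}$ with $a'<B^i$. The claim follows.

If $t\ge n$, every vertex lies in some $X_{t-a}$ with $a<n\le B^h$. If $t<n$, apply $(*)$ with $t'=0$, and then apply the claim. ∎

### 7.3 Putting It Together

*Proof of Theorem 1.4.* By Lemmas 5.2, 7.1 and 7.2, the pair $(I,I)$ is a $\lambda$-certified cover with $\lambda=2(h+2)\alpha^{2h^2+1}$. Apply Lemma 4.2 with $\eta=1$.

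At each of the $O(\log n)$ scales, an update makes at most $2q$ descents and $O(hBq)$ checks. This takes $O(hB^2)$ oracle operations. Use Theorem 3.4 with parameter $\delta/2$, and let $h=\lceil8/\delta\rceil$. The worst-case update time is $O(n^{3\delta/4}\log n)=O(n^\delta)$, and the ratio is $2^{\mathrm{poly}(1/\delta)}$. ∎

## 8 Lower Bounds

### 8.1 Distances to the Centers

**Proposition 8.1.** *Let $\epsilon<1/12$. Suppose a fully dynamic algorithm for weighted graphs maintains a center $c$ and $(1+\epsilon)$-approximations $\tilde d(v)$ of all distances $d(c,v)$, with update time $U$ on $2n$ vertices. Then $(1+12\epsilon)$-approximate distances from a prescribed source $s$ can be maintained with update time $O((U+n)\log n)$.*

*Proof.* For each power of two $\mu\le4nW$, run the algorithm on two copies of $G$ that share the vertex $s$. In addition, join $s$ to every other vertex by an edge of weight $\mu$, keeping the lighter of any two parallel edges.

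Consider a copy that contains $c$ only if $c=s$. For $v\ne s$ in this copy, write $\ell=d_G(s,v)$. Then $d(c,v)=d(c,s)+\min\{\ell,\mu\}$ and $d(c,s)\le\mu$. Hence $e_\mu=\tilde d(v)-\tilde d(s)+\epsilon\mu$ satisfies
$$\min\{\ell,\mu\}\le e_\mu\le\min\{\ell,\mu\}+3\epsilon\mu.$$
Output the smallest $e_\mu$ with $e_\mu<\mu$, or $\infty$ if there is none. Every such value is at least $\ell$. If $\ell$ is finite, the power $\mu\in[2\ell,4\ell)$ gives $e_\mu\le(1+12\epsilon)\ell<\mu$. ∎

### 8.2 The Optimal Radius

The layered gadget below is the standard one for triangle detection [AV14]. Chaining copies of a gadget to suppress additive terms is also known (see [BHG+21]). The skeleton is a covering gadget in the spirit of the static lower bounds of [ACLM23]. What we add is their composition on a single clique instance.

*Proof of Theorem 1.3.* Let $H$ be a graph on $N>3\tau$ vertices, and let $K$ be its set of $\tau$-cliques. Assume $K\ne\emptyset$. Fix an integer $\Lambda$ with $\sigma(8\Lambda+8)\le18\Lambda$.

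**The layered gadget.** Take four copies $K_1,\dots,K_4$ of $K$. Join two cliques in consecutive copies if they are disjoint and their union is a clique. Join a new vertex to each vertex of these layers by a path of length $3$. The resulting graph $Y$ has $O(N^\tau)$ vertices and diameter at most $6$.

For $A\in K$, let $A_1$ and $A_4$ be its copies in $K_1$ and $K_4$. If $A$ extends to a $3\tau$-clique, then $d_Y(A_1,A_4)=3$. Otherwise $d_Y(A_1,A_4)\ge5$, because paths within the layers have odd length and all other paths have length at least $6$.

**Cables.** For a current choice of $A$, a *cable* between two vertices consists of $\Lambda$ copies of $Y$ and $\Lambda+1$ further edges. These edges join one end to $A_1$ in the first copy, $A_4$ in each copy to $A_1$ in the next, and $A_4$ in the last copy to the other end.

Let $\ell$ be the end-to-end length of a cable. Then $\ell=4\Lambda+1$ if $A$ extends to a $3\tau$-clique, and $\ell\ge6\Lambda+1$ otherwise. Every vertex of the cable is within distance $\ell+6$ of both ends.

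**The skeleton.** Take the vertices of $H$, a vertex $o$, and two vertices $y_e,y_e'$ for every non-adjacent pair $e$ of $H$. Join $o$ to each vertex of $H$ by a cable. For each such pair $e=\{u,v\}$, join $y_e$ by cables to $u$, $v$ and $y'_e$. Set $k=N-3\tau$.

**Case 1: $H$ has a $3\tau$-clique $Q$, and $A\subseteq Q$.** Place the centers at $V(H)\setminus Q$. Every non-adjacent pair contains a center, so $o$ and all vertices $y_e$ are within distance $\ell$ of a center. Every cable has $o$ or some $y_e$ as an end. Thus $R_k^*\le2\ell+6=8\Lambda+8$.

**Case 2: $H$ has no $3\tau$-clique.** Let $A$ be arbitrary, and take any $k$ centers. Map each center to a vertex of $H$ as follows.

- A center at $u\in V(H)$, or in the interior of a cable with end $u$, is mapped to $u$.
- A center on the cable from $y_e$ to $y_e'$, including its ends, is mapped to a member of $e$.
- A center at $o$ is mapped arbitrarily.

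At least $3\tau$ vertices of $H$ are not in the image, so they contain a non-adjacent pair $e=\{u,v\}$. A simple path from $y'_e$ to a center must traverse three full cables: one to $y_e$, one to $u$ or $v$, and one more. Thus $R^*_k\ge3\ell>18\Lambda$.

**The reduction.** Go through all $A\in K$, rewiring the cables each time. By the two cases, $H$ has a $3\tau$-clique if and only if some estimate of $R^*_k$ is at most $18\Lambda$.

There are $O(N^2)$ cables, so the graph has $n=O(N^{\tau+2})$ vertices, and it is built in $O(N^{2\tau+2})$ time. Each choice of $A$ takes $O(N^2)$ updates, for $O(N^{\tau+2})$ updates in total. The overall running time is $O(N^{(1+\gamma)(\tau+2)})$. ∎

The update sequence is fixed in advance, so the bound also applies to randomized algorithms against an oblivious adversary.

## Appendix A: Distance and Cluster Queries

**Distances to the centers.** Fix a scale of Algorithm 1. After a settled update $D=I$, so $\mathcal A$ provides the distances to $D$. Call a maximal sequence of consecutive unsettled updates a *run*. By Lemma 6.1, a run has length at most $n$.

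To handle runs, keep $p=\lceil\log_2n\rceil+1$ *spare* $\alpha$-source structures, all initially with source set $I$. They receive every edge update. Their source sets are adjusted after line 5, as follows.

- When a run begins at update $t$, choose a spare whose source set equalled $I$ after update $t-1$. This set was also $D$ at that time. The chosen spare *serves* the run by following $D$, which takes at most two source changes per update.
- Every spare that is not serving makes up to $32$ source changes per update toward the current $I$.

**Lemma A.1.** *A suitable spare exists at the beginning of every run.*

*Proof.* After serving a run of length $u$, a spare differs from $I$ in at most $(15+2)u=17u$ vertices. Each later update reduces the difference by at least $32-15=17$ until it reaches zero. It then stays zero until the spare serves again. So the spare has caught up $u$ updates after the run ends.

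Suppose that no spare is suitable when a run begins at update $t$. Then every spare has served a run. Order the spares by the last run they served, and let these runs have lengths $u_i$ and final updates $e_1<\dots<e_p$. Put $g_i=t-1-e_i$.

Update $t-1$ is settled, so $g_p\ge1$. No spare has caught up, so $g_i<u_i$ for all $i$. The runs are disjoint, so
$$g_i\ge g_{i+1}+u_{i+1}>2g_{i+1}.$$
Hence $u_1>g_1\ge2^{p-1}\ge n$, a contradiction. ∎

**The center of a vertex.** Given $v$ and $k$, make $v$ the temporary source of $\mathcal B$, and return the vertex of the selected set $D_r$ with the smallest estimate. This takes $O(T(\epsilon'))$ time. The returned center is within distance $\alpha\,d(v,D_r)\le(2+\epsilon)R^*_k$ of $v$.
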